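\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[shortlabels]{enumitem}

\title{Sharp stability estimates for weighted spindle transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\maketitle

\begin{abstract}
Webber and Holman showed that the normal operator of the spindle transform of Compton scattering tomography lies in a class of paired Lagrangian distributions. We compute this operator in closed form, in every dimension $n\geq3$, and find the Sobolev norms in which the transform is bounded above and below. Our main theorem treats an arbitrary smooth nonvanishing weight. The sharp estimate holds, up to a finite dimensional kernel, if and only if a certain weighted Funk transform is injective on every sphere centred at the origin. For objects in a half space this gives stability for an open and dense set of weights. We also give a filtered backprojection formula with no rotation artefact. Finally, we show that the Funk condition can fail for an attenuation weight, and that a smooth weight uniformly close to $1$ can have an infinite dimensional kernel.
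\end{abstract}

\section{Introduction}
This paper concerns the stability of the spindle transform, which models Compton scattering tomography with a monochromatic source at $\theta\in S^2$ and an energy resolving detector at $-\theta$. The energy of a once scattered photon determines its scattering angle. The points at which a forward angle with tangent $p$ can occur form the spindle
\begin{equation}
T_{p,\theta}=\{u\in\R^3: |u|<1,\ 2|u\times\theta|=p(1-|u|^2)\}.
\end{equation}
The data are modelled by
\begin{equation}
\mathcal{S}_Wf(p,\theta)=\int_{T_{p,\theta}}W(u,\theta)f(u)\dd A,
\end{equation}
where $f$ is the electron density and the weight $W>0$ accounts for attenuation and geometric spreading.

In the plane, the circular arc transforms of Norton \cite{norton} and of Nguyen and Truong \cite{NT} reduce to the classical Radon transform by a change of variables; see also \cite{pal}. Webber and Quinto \cite{WQ} recently proved Sobolev stability for a rotational geometry which satisfies the Bolker condition. When that condition holds and all singularities are visible, the normal operator is an elliptic pseudodifferential operator for every nonvanishing weight \cite{GS,quinto}. Stability up to a finite dimensional kernel is then automatic, and the kernel is generically zero \cite{FSU,HZ}.

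The spindle transform does not satisfy the Bolker condition. Webber and Lionheart \cite{WL} introduced it and proved, by solving a Volterra equation for each spherical harmonic, that it determines the even part of $f$. Webber and Holman \cite{WH} reduced it to a transform $\C$ over cylinders whose axes pass through the origin. Using \cite{felea,mar}, they proved that
\begin{equation}\label{WHthm}
\C^*\C\in I^{-2,0}(\Delta\cup\widetilde\Delta,\Lambda),
\end{equation}
where $\Delta$ is the diagonal, $\widetilde\Delta$ is reflection in the origin and $\Lambda$ is a rotation artefact. Membership of this class gives no lower bound for $\C$. Sobolev estimates and a filtered backprojection formula were left as open problems in \cite{WH}.

More recently, Jones and Terzioglu \cite{JT} inverted the unweighted transform over an overdetermined family of cylinders, by an identity relating it to the Funk and Radon transforms. Their identity applies to the cylinders considered here, and for a constant weight our formula \eqref{slice} is its Fourier form. They do not treat normal operators, Sobolev estimates or weights. We know of no earlier stability estimate for the spindle transform.

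In section \ref{closed} we replace \eqref{WHthm} by an exact formula, valid in all dimensions $n\geq3$. For $n=3$ and even $f$ of fixed compact support it gives
\begin{equation}\label{intro}
\langle\C^*\C f,f\rangle\asymp\big\|(1-\Delta)^{-1/4}(1-\Delta_{S^2})^{-1/4}f\big\|_{L^2}^2.
\end{equation}
One might expect this to persist, up to a compact error, for every smooth positive weight. Our main theorem (Theorem \ref{main}, in section \ref{general}) gives the necessary and sufficient condition: the weighted Funk transforms obtained by restricting the weight to $x\perp\theta$ must be injective at every radius. If one of them is not, the estimate fails even when any loss of less than one further derivative is allowed.

In section \ref{filter} we give a filter which removes the rotation artefact exactly. In section \ref{examples} we show that the Funk condition is a real restriction, even for weights which come from an attenuation coefficient.

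\section{The mapping properties of $\C_w$ and $\C_w^*\C_w$}
We begin with notation. Let $n\geq3$, $S=S^{n-1}$ and $\kappa=(n-2)/2$. We write $x=\rho\omega$ with $\rho=|x|$, and $B_{\alpha_1,\alpha_2}=\{\alpha_1<|x|<\alpha_2\}$, where $0<\alpha_1<\alpha_2<\infty$. The unitary Fourier transform of $f$ is $\hat f$, and $\langle D\rangle=(1-\Delta)^{1/2}$. For $b\in C^\infty(S)$, $b(D)$ is the Fourier multiplier with symbol $b(\xi/|\xi|)$.

Let $\pi_l$ be the projection onto spherical harmonics of degree $l$. Operators on $S$ act on functions on $\R^n$ one sphere at a time, and in this sense $\pi_l$ commutes with the Fourier transform and with $\langle D\rangle$. Put
\[
\Pi_N=\sum_{l\leq N}\pi_l,\qquad E=\sum_{l\text{ even}}\pi_l,\qquad \ell=\sum_l l\pi_l,\qquad \nu=\ell+\kappa .
\]
Then $Ef$ is the even part of $f$, and $\nu^2=\kappa^2-\sum_{i<j}L_{ij}^2$, where $L_{ij}=x_i\partial_j-x_j\partial_i$.

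The Funk transform $\M\phi(\theta)$ is the mean of $\phi$ over $S\cap\theta^\perp$. By the Funk--Hecke formula, $\M=\sum_{l\text{ even}}\mu_l\pi_l$, where
\begin{equation}\label{mu}
\mu_l=(-1)^{l/2}\frac{\Gamma(\frac{n-1}2)\Gamma(\frac{l+1}2)}{\sqrt\pi\,\Gamma(\frac{l+n-1}2)},\qquad (l+\kappa)^\kappa|\mu_l|\to\gamma>0 .
\end{equation}

\begin{definition}
For $m,k\in\R$, $H^{m,k}$ is the space with norm $\|f\|_{m,k}=\|\langle D\rangle^m\nu^kf\|_{L^2(\R^n)}$. For data $g(y,\theta)$ on $\R^{n-1}\times S$ we put $\|g\|_{m,k}=\|\langle D_y\rangle^m\nu^kg\|_{L^2}$, with $\nu$ acting in $\theta$. We abbreviate $\|\cdot\|_{m,0}$ to $\|\cdot\|_m$.
\end{definition}

\begin{definition}
A bounded operator $T$ on $L^2(\R^n)$ is \emph{$d$--banded} if $\pi_lT\pi_{l'}=0$ whenever $|l-l'|>d$. It is \emph{negligible} if $\|T(I-\Pi_N)\|\to0$ as $N\to\infty$. We write $T\approx T'$ if $T-T'$ is negligible.
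\end{definition}

Compact operators are negligible, and so are norm limits of negligible operators. Within the algebra of banded operators, the negligible ones form a two sided ideal closed under adjoints. A $d$--banded $T$ is the sum over $|j|\leq d$ of the operators $T_j=\sum_l\pi_{l+j}T\pi_l$. These satisfy $\|T_j\|\leq\|T\|$, and $\nu^kT_j\nu^{-k}\pi_l=(1+j/(l+\kappa))^kT_j\pi_l$ for $l+j\geq0$. Hence
\begin{equation}\label{band}
\|\nu^kT\nu^{-k}\|\leq C_k(1+d)^{|k|+1}\|T\|,\qquad \nu^kT\nu^{-k}\approx T .
\end{equation}

\begin{lemma}\label{basic}
Fix a ball centred at the origin.
\begin{enumerate}[(a)]
\item If $a\in C_0^\infty$ is supported in the ball and $b\in C^\infty(S)$, then multiplication by $a$ and the operator $b(D)$ are bounded on $H^{m,k}$. Their norms are at most $C\|a\|_{C^M}$ and $C\|b\|_{C^M}$, for some $M=M(m,k,n)$.
\item If $f$ is supported in the ball and $k\geq0$, then $\|f\|_{m,k}\leq C\|f\|_{m+k}$ and $\|f\|_{m-k}\leq C\|f\|_{m,-k}$.
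\end{enumerate}
\end{lemma}
\begin{proof}
The components $\pi_da$ and $\pi_db$ give $d$--banded operators $T$ whose norms on $H^m$ decrease rapidly in $d$. Apply \eqref{band} to $\langle D\rangle^mT\langle D\rangle^{-m}$ and sum over $d$. This proves (a).

For (b), take an even integer $M>k$. H\"older's inequality gives $\|f\|_{m,k}\leq\|f\|_{m+k-M,M}^{k/M}\|f\|_{m+k}^{1-k/M}$, and $\nu^M$ is a differential operator of order $M$. This proves the first bound. The second is the first applied to $\nu^{-k}f$, which is supported in the same ball.
\end{proof}

\noindent Likewise, Rellich's lemma applied to $\nu^kf$ shows that $H^{m,k}\subset H^{m-1,k}$ is compact on distributions supported in a fixed ball.

\subsection{The spindle transform as a Funk transform in frequency}
For a smooth weight $w(x,\theta)$ we define the cylinder transform
\begin{equation}
\C_wf(p,\theta)=\frac1{|S^{n-2}|}\int_{S\cap\theta^\perp}\int_\R w(p\omega+z\theta,\theta)f(p\omega+z\theta)\dd z\dd\omega ,
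\end{equation}
and write $\C=\C_1$. We regard $\C_wf$ as a radial function of $y\in\R^{n-1}$, with $|y|=p$. With respect to $\mathrm{d}y\dd\theta$ the adjoint of $\C$ is the backprojection
\[
\C^*g(x)=\int_Sg(|x_\perp|,\theta)\dd\theta,\qquad x_\perp=x-(x\cdot\theta)\theta .
\]
For $n=3$ and $s=p^2$ we have $\pi\C_wf=\int\delta(|x\times\theta|^2-s)wf\dd x$ and $\mathrm{d}y=\pi\dd s$.

We pass from spindles to cylinders as in \cite{WH}. Let $x=2u/(1-|u|^2)$ and $h=|x\times\theta|^2-s$. On $T_{p,\theta}=\{h=0\}$ one computes
\[
|\nabla_uh|=\frac{4p\sqrt{1+p^2}}{1-|u|^2},\qquad\text{while}\qquad \mathrm{d}x=\frac{8(1+|u|^2)}{(1-|u|^2)^4}\dd u .
\]
Since $\mathrm{d}A=|\nabla_uh|\delta(h)\dd u$, it follows that
\begin{equation}\label{equiv}
\mathcal{S}_Wf=\frac\pi2\,p\sqrt{1+p^2}\;\C_w\tilde f,\qquad \tilde f(x)=\frac{(1-|u|^2)^3}{1+|u|^2}f(u),\quad w(x,\theta)=W(u,\theta).
\end{equation}
The weight used in \cite{WH} is a power of $|\nabla_uh|$, and so is a function of $p$ times a function of $|x|$. We divide out such known factors. All radii $p$ are assumed to be measured. For supports in $B_{\alpha_1,\alpha_2}$ with $\alpha_2\leq1$ this is the data set $0<s<1$ of \cite{WH}.

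Let $w$ be compactly supported in $x$, and expand it as $w=\sum_ja_j(x)b_j(\theta)$ with spherical harmonics $b_j$. We define
\begin{equation}
V_w=\sum_jb_j(D)\,\M\,a_j,\qquad\text{so that}\qquad\widehat{V_wf}(\lambda\theta)=\M\big[\widehat{w(\cdot,\theta)f}\,\big](\lambda\theta).
\end{equation}

\begin{proposition}\label{sliceprop}
With the Fourier transform on the left taken in $y$,
\begin{equation}\label{slice}
\widehat{\C_wf}(\eta,\theta)=\sqrt{2\pi}\,\widehat{V_wf}(|\eta|\theta).
\end{equation}
If $w(\cdot,\theta)$ is supported in a fixed ball, then
\begin{equation}\label{upper}
\|\C_wf\|_{m+\frac12,k+\kappa}\asymp\|V_wf\|_{m,k+\kappa}\leq C\|w\|_{C^M}\|f\|_{m,k}.
\end{equation}
\end{proposition}
\begin{proof}
The function $\C_wf(\cdot,\theta)$ is the X--ray transform of $w(\cdot,\theta)f$ in the direction $\theta$, averaged over the orthogonal group of $\theta^\perp$. This average commutes with the Fourier transform on $\theta^\perp$, so \eqref{slice} follows from the Fourier slice theorem \cite{nat}.

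Put $g=\nu^{k+\kappa}\C_wf$ and $c_n=2\pi|S^{n-2}|$. In polar coordinates \eqref{slice} gives
\[
\iint|\eta|\langle\eta\rangle^{2m}|\hat g|^2\dd\eta\dd\theta=c_n\|V_wf\|^2_{m,k+\kappa}.
\]
Each $g(\cdot,\theta)$ is supported in a fixed ball, so $\sup_{|\eta|\leq1}|\hat g(\eta,\theta)|\leq C\|g(\cdot,\theta)\|_{H^{m+1/2}}$. Thus a small enough ball $|\eta|<\epsilon$ contributes at most half of $\|g\|_{m+1/2}^2$. Outside that ball $|\eta|\asymp\langle\eta\rangle$, which proves the equivalence in \eqref{upper}. The last inequality follows from \eqref{mu} and Lemma \ref{basic}(a).
\end{proof}

\subsection{$\C^*\C$ in closed form}\label{closed}
Let $\Lambda$ be the flowout of $\{x\wedge\xi=0\}$ over $\R^n\setminus0$, which is the twisted conormal bundle of $\{|x|=|x'|\}$. We use the paired Lagrangian classes of \cite{GuU,GrU}, in which $I^{p,l}(\Delta,\Lambda)$ has order $p$ on $\Lambda\setminus\Delta$ and order $p+l$ on $\Delta\setminus\Lambda$.

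\begin{theorem}\label{normal}
Let $n\geq3$ and $c_n=2\pi|S^{n-2}|$.
\begin{enumerate}[(a)]
\item On $C_0^\infty(\R^n)$ we have $\C^*\C=c_n|D|^{-1}\M^2$. In particular, away from the origin, $\C^*\C\in I^{p,l}(\Delta,\Lambda)+I^{p,l}(\widetilde\Delta,\Lambda)$ with $p=-\frac{n+1}2$ and $l=-\frac{n-3}2$.
\item For $n=3$ the Schwartz kernel of $\C^*\C$ is
\begin{equation}\label{agm}
\frac{2}{\operatorname{AGM}\big(|x-x'||x+x'|,\ \big||x|^2-|x'|^2\big|\big)},
\end{equation}
where $\operatorname{AGM}$ is the arithmetic--geometric mean.
\item For even $f$ supported in a fixed ball, $\|\C f\|_{m+\frac12,k+\kappa}\asymp\|f\|_{m,k}$ for all $m,k\in\R$. Consequently
\begin{equation}\label{iso}
C^{-1}\|f\|_{m-\frac{n-1}2}\leq\|\C f\|_m\leq C\|f\|_{m-\frac12},
\end{equation}
and neither exponent can be improved.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) By \eqref{slice} and Plancherel's theorem, every multiplier $\Phi$ of polynomial growth satisfies
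\begin{equation}\label{inter}
\C^*\,\Phi(|D_y|,\ell)\,\C=c_n|D|^{-1}\Phi(|D|,\ell)\M^2 .
\end{equation}
Taking $\Phi=1$ gives the formula. By \eqref{mu} and Stirling's series, $\M^2=G(\nu)E$ for a classical symbol $G$ of order $2-n$. Hence $G(\nu)$ is a pseudodifferential operator of order $2-n$ on $S$ \cite{str}.

By the oscillatory integral definition of the paired classes \cite{GuU,GrU}, a pseudodifferential operator of order $q$ acting in $d$ of the variables lies in $I^{-d/2,\,q+d/2}(\Delta,\Lambda)$. Composition with a pseudodifferential operator in all the variables adds its order to the first index. Here $d=n-1$, $q=2-n$, and $|D|^{-1}$ has order $-1$. The operator $E$ is the average of the identity and the reflection, which gives the two summands.

(b) Put $v_\pm=x\pm x'$. The kernel is $\pi^{-1}\int_{S^2}\delta\big(v_+\cdot v_--(v_+\cdot\theta)(v_-\cdot\theta)\big)\dd\theta$. By homogeneity and symmetry we may take $|v_\pm|=1$ and $c=v_+\cdot v_-\in(0,1)$. Let $z$ be the component of $\theta$ normal to the plane of $v_\pm$, and let $\psi$ be its azimuth measured from their bisector. Then $\mathrm{d}\theta=\mathrm{d}z\dd\psi$, and the argument of $\delta$ is $c-\frac12(1-z^2)(c+\cos2\psi)$. Integration in $z$ leaves
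\[
\frac1\pi\int_{\cos2\psi>c}\frac{2\dd\psi}{\sqrt{\cos^22\psi-c^2}}=\frac4\pi\int_0^{\arccos c}\frac{\mathrm{d}\alpha}{\sqrt{\cos^2\alpha-c^2}}=\frac2{\operatorname{AGM}(1,c)},
\]
by Gauss's formula for the complete elliptic integral of the first kind.

(c) By \eqref{upper} and \eqref{mu}, $\|\C f\|_{m+\frac12,k+\kappa}\asymp\|\M f\|_{m,k+\kappa}\asymp\|f\|_{m,k}$. Taking $k=-\kappa$ and using Lemma \ref{basic}(b) gives \eqref{iso}. For radial $f$ the last two terms of \eqref{iso} are comparable. Now let $f=\chi(\rho)Y_l(\omega)$, with $\chi$ a fixed bump function and $Y_l$ a normalised harmonic of even degree $l\to\infty$. Then $\|f\|_m\asymp l^m$, and the first two terms are comparable.
\end{proof}

\noindent For $n=3$, part (a) recovers \eqref{WHthm} and part (c) contains \eqref{intro}. Part (b) identifies the artefact. Near $|x|=|x'|$, with $x'\neq\pm x$, the kernel equals
\[
-\frac{4\log\big||x|^2-|x'|^2\big|}{\pi|x-x'||x+x'|}+O(1),
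\]
so the order $-2$ is attained all along $\Lambda$.

\subsection{Stability for a general weight}\label{general}
Let $\Omega=-\Omega$ be an open subset of $S$, and let $X=\{\rho\omega:\alpha_1<\rho<\alpha_2,\ \omega\in\Omega\}$. We assume that
\begin{equation}\label{hyp}
w\in C^\infty(X\times S)\text{ is nowhere zero and }w(-x,\theta)=w(x,\theta),
\end{equation}
and we apply $\C_w$ to even distributions. This covers the setting of \cite{WL}, where $f$ is supported in the half space $x_n>0$, for a weight with no symmetry. One takes $\Omega=\{\omega_n\neq0\}$ and extends $f$ and $w$ evenly.

For each radius $\rho$ we define the weighted Funk transform
\begin{equation}
\M_\rho\phi(\theta)=\frac1{|S^{n-2}|}\int_{S\cap\theta^\perp}w(\rho\omega,\theta)\phi(\omega)\dd\omega .
\end{equation}
On $\Omega/\{\pm1\}$ it satisfies the Bolker condition, and its normal operator is an elliptic pseudodifferential operator \cite{GS,quinto}. Hence every even $\phi\in\mathcal{E}'(\Omega)$ with $\M_\rho\phi=0$ is smooth.

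We need two preliminary results. The first says that \eqref{hyp} alone controls all high angular frequencies.

\begin{proposition}\label{high}
Assume \eqref{hyp}. For each compact $K\subset X$ and $m,k\in\R$ there are $C$ and $N$ such that all even $f\in H^{m,k}$ supported in $K$ satisfy
\begin{equation}
\|f\|_{m,k}\leq C\big(\|\C_wf\|_{m+\frac12,k+\kappa}+\|\Pi_Nf\|_{m,k}\big).
\end{equation}
\end{proposition}
\begin{proof}
Let $U=i^{\ell}$, and write $\tilde a=UaU^{-1}$ for a multiplication operator $a$.

\emph{Step 1: a commutator.} Let $a=\chi(\rho)Y(\omega)$, where $\chi\in C_0^\infty(0,\infty)$ and $Y$ is a polynomial. We claim that
\begin{equation}\label{comm}
[\tilde a,b(D)]\approx0\qquad\text{for every polynomial }b.
\end{equation}
Let $\mathcal{A}$ be the set of banded operators $T$ which commute with radial multiplications and satisfy $[\chi T,b(D)]\approx0$ for all such $\chi$ and $b$. This is an algebra, since $\chi TT'=(\chi T)(\chi'T')$ when $\chi'=1$ on the support of $\chi$.

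It contains the negligible operator $\nu^{-1}$. It contains $\omega_j$, because the commutator of a $C_0^\infty$ function with $b(D)$ is compact. It also contains $L_{ij}\nu^{-1}$. Indeed, $[\chi,b(D)]$ is compact, and by \eqref{band}
\[
[L_{ij}\nu^{-1},b(D)]=(L_{ij}b)(D)\,\nu^{-1}+L_{ij}\nu^{-1}\big(b(D)-\nu\,b(D)\nu^{-1}\big)\approx0 .
\]

Write $\omega_j=\omega_j^++\omega_j^-$, where $\omega_j^\pm$ changes the degree by $\pm1$. Then $\tilde\omega_j=i(\omega_j^+-\omega_j^-)$. Computing $[\nu^2,\omega_j]$ in two ways gives
\[
2(\omega_j^+-\omega_j^-)\nu+\omega_j=(n-1)\omega_j-2\sum_{p<q}(L_{pq}\omega_j)L_{pq}.
\]
Each $L_{pq}\omega_j$ is linear in $\omega$. Multiplying on the right by $\nu^{-1}$ therefore shows that $\tilde\omega_j\in\mathcal{A}$. Since $\tilde a=\chi Y(\tilde\omega_1,\dots,\tilde\omega_n)$, this proves \eqref{comm}.

\emph{Step 2: the normal operator depends on the weight through its modulus.} Let $\Theta=\langle D\rangle^m\nu^k$. For $v\in C_0^\infty((\R^n\setminus0)\times S)$ even in $x$, put $A_v=\nu^\kappa\Theta V_v\Theta^{-1}$. We claim that
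\begin{equation}\label{modulus}
A_v^*A_v\approx\gamma EU^{-1}A_{|v|^2}.
\end{equation}
By \eqref{upper}, both sides are norm continuous in $v$. So we may assume that $v=\sum a_j(x)b_j(\theta)$ is a finite sum, with $a_j$ even and as in Step 1, and $b_j$ polynomial. All operators below are then banded.

The operator $\langle D\rangle^ma_j\langle D\rangle^{-m}-a_j$ is compact, and $\nu^\kappa\M\approx\gamma UE$ by \eqref{mu}. Together with \eqref{band} this gives $A_v\approx\gamma\sum_jb_j(D)\tilde a_jUE$. By \eqref{comm},
\[
A_v^*A_v\approx\gamma^2EU^{-1}\sum_{i,j}(\bar b_ib_j)(D)\,\widetilde{\bar a_ia_j}\,UE\approx\gamma EU^{-1}A_{|v|^2}.
\]

\emph{Step 3: the lower bound.} We use H\"ormander's square root argument. Choose a real even $\chi\in C_0^\infty(X)$ equal to $1$ near $K$, and $\delta>0$ with $|w|>\delta$ on $\operatorname{supp}\chi\times S$. Put $v=\chi\sqrt{|w|^2-\delta^2}$, so that $|\chi w|^2=\delta^2\chi^2+v^2$. The right side of \eqref{modulus} is linear in $|v|^2$, and so
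\[
R=A_{\chi w}^*A_{\chi w}-\delta^2A_\chi^*A_\chi-A_v^*A_v
\]
is negligible. For $g=\Theta f$ we have $\|A_\chi g\|=\|\M f\|_{m,k+\kappa}\geq c\|g\|$. Hence
\[
\|A_{\chi w}g\|^2\geq\big(\delta^2c^2-\|R(I-\Pi_N)\|\big)\|g\|^2-\|R\|\,\|\Pi_Ng\|\,\|g\|.
\]
Take $N$ large and use \eqref{upper}.
\end{proof}

The second result describes $V_w$ at low angular frequencies. For $v=\sum a_j(x)b_j(\theta)$, let $F_v=\sum b_j(\omega)\M a_j$. This operator applies, on each sphere $|x|=\rho$, the Funk transform with weight $v(\rho\omega,\theta)$.

\begin{lemma}\label{low}
If $v\in C_0^\infty((\R^n\setminus0)\times S)$ is even in $\theta$, then
\[
\|(V_v-F_v)f\|_{m+1,k+\kappa}\leq C\|f\|_{m,k+1}.
\]
\end{lemma}
\begin{proof}
Let $\chi\in C_0^\infty(\R^n\setminus0)$ be radial and equal to $1$ near the support of $v$. Then $V_v-F_v=\sum T_{b_j}\M a_j$, where $T_b=(b(D)-b(\omega))\chi$ and the $b_j$ are even harmonics.

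Apart from a smoothing low frequency term, $T_b$ is a pseudodifferential operator with principal symbol $\chi(x)\big(b(\xi/|\xi|)-b(x/|x|)\big)$. As $b$ is even, this symbol vanishes on the submanifold $\{x\wedge\xi=0\}$. It is therefore a combination of the functions $x_i\xi_j-x_j\xi_i$, with smooth coefficients homogeneous of degree $-1$ in $\xi$. So
\[
T_b=\sum_{i<j}Q_{ij}L_{ij}+Q_0,
\]
where the $Q$'s map $H^m$ to $H^{m+1}$ with norms at most $C\|b\|_{C^M}$.

Thus $T_b\nu^{-1}$ maps $H^m$ to $H^{m+1}$. By \eqref{band}, $T_{b_j}$ maps $H^{m,k'+1}$ to $H^{m+1,k'}$ for every $k'$, with norm growing polynomially in the degree of $b_j$. The $a_j$ decrease rapidly, so the series converges.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $n\geq3$ and let $w$ satisfy \eqref{hyp}.
\begin{enumerate}[(A)]
\item Suppose that $\M_\rho$ is injective on the even functions in $C_0^\infty(\Omega)$ for every $\rho\in(\alpha_1,\alpha_2)$. Then for each compact $K\subset X$ and all $m,k\in\R$, every even $f\in H^{m,k}$ supported in $K$ satisfies
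\begin{equation}\label{est}
C^{-1}\|\C_wf\|_{m+\frac12,k+\kappa}\leq\|f\|_{m,k}\leq C\big(\|\C_wf\|_{m+\frac12,k+\kappa}+\|f\|_{m-1,k}\big).
\end{equation}
The even distributions supported in $K$ with $\C_wf=0$ form a finite dimensional space of smooth functions. If this space is zero, the term $\|f\|_{m-1,k}$ can be omitted.
\item Suppose that some $\M_\rho$ is not injective on these functions. Then there is a compact $K\subset X$ with the following property. For each $\delta\in(0,1)$ there are smooth even functions $f_\lambda$ supported in $K$ such that, for all $m,k\in\R$, as $\lambda\to\infty$,
\[
\|f_\lambda\|_{m,k}\asymp\lambda^m,\qquad\|\C_wf_\lambda\|_{m+\frac12,k}=O(\lambda^{m-\delta}).
\]
Hence the second inequality in \eqref{est} fails for every $m$ and $k$. It still fails if the data are measured in any norm $\|\cdot\|_{m+\sigma,k'}$ with $\sigma<\frac32$.
\end{enumerate}
\end{theorem}
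\begin{proof}
In each part we multiply $w$ by an even cutoff equal to $1$ near $K$, so that $V_w$ and $F_w$ are defined.

\emph{Proof of \eqref{est}.} The first inequality is \eqref{upper}. We may enlarge $K$ to $\{\rho\omega:\rho\in J,\ \omega\in\Omega'\}$, where $J$ is a compact interval and $\Omega'=-\Omega'\subset\Omega$ is compact. If the second inequality fails, there are even $f_j$ supported in $K$ with
\[
\|f_j\|_{m,k}=1,\qquad\|f_j\|_{m-1,k}\to0,\qquad\|V_wf_j\|_{m,k+\kappa}\to0 .
\]
For $\psi\in C^\infty(\R^n\setminus0)$ define the seminorm
\[
\mathfrak{n}(\psi)=\limsup_{j\to\infty}\|\pi_0(\psi f_j)\|_m .
\]
We will show that $\mathfrak{n}(Z)=0$ for all $Z=Z(\omega)\in C^\infty(S)$. Then $\|\Pi_Nf_j\|_{m,k}\to0$ for every $N$, which contradicts Proposition \ref{high}.

For radial $c\in C_0^\infty$ we have $\|ch\|_m\leq\sup|c|\,\|h\|_m+C_c\|h\|_{m-1}$. So $\mathfrak{n}(c\psi)\leq\sup|c|\,\mathfrak{n}(\psi)$. Now expand $\psi\in C_0^\infty(\R^n\setminus0)$ as $\sum_Yc_Y(\rho)Y(\omega)$ in an orthonormal basis of harmonics. By Lemma \ref{basic}(a), the tails of the series for $\pi_0(\psi f_j)$ are small uniformly in $j$, and $\mathfrak{n}(Y)$ grows polynomially in the degree of $Y$. Therefore, for some $M$,
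\begin{equation}\label{semi}
\mathfrak{n}(\psi)\leq\sum_Y\sup|c_Y|\,\mathfrak{n}(Y)\leq C\sup_\rho\|\psi(\rho\,\cdot)\|_{C^M(S)}.
\end{equation}
The point of \eqref{semi} is that it involves no derivatives in $\rho$.

Next let $Y\in C^\infty(S)$, and let $v$ be the even part in $\theta$ of $Y(\theta)w(x,\theta)$. Then $V_vf_j=E\,Y(D)V_wf_j\to0$ in $H^{m,k+\kappa}$. By Lemma \ref{low}, $(V_v-F_v)f_j\to0$ in $H^{m,k-1+\kappa}$. Hence $\|\pi_0F_vf_j\|_m\to0$. Exchanging the integrations over $\omega$ and $\theta$ gives $\pi_0F_vf_j=\pi_0(\psi_Yf_j)$, where
\[
\psi_Y(\rho\omega)=\frac1{|S^{n-2}|}\int_{S\cap\omega^\perp}w(\rho\omega,\theta)Y(\theta)\dd\theta .
\]
Thus $\mathfrak{n}(\psi_Y)=0$. Also $\mathfrak{n}(Z')=0$ for $Z'$ in the space $\mathcal{Z}\subset C^\infty(S)$ spanned by the odd functions and the functions vanishing near $\Omega'$.

Fix $\rho_0\in J$. A distribution on $S$ which annihilates $\mathcal{Z}$ and every $\psi_Y(\rho_0\,\cdot)$ is even, is supported in $\Omega'$ and lies in the kernel of $\M_{\rho_0}$. It is therefore smooth, and so zero by hypothesis. By the Hahn--Banach theorem, given $Z$ and $\epsilon>0$ there are $Y$ and $Z'\in\mathcal{Z}$ with
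\[
\|Z-Z'-\psi_Y(\rho\,\cdot)\|_{C^M(S)}<\epsilon
\]
at $\rho=\rho_0$, and hence for $\rho$ near $\rho_0$. Cover $J$ by finitely many of these neighbourhoods. Take subordinate cutoffs $\chi_i(\rho)\geq0$ whose sum is at most $1$ and equals $1$ near $J$. By \eqref{semi},
\[
\mathfrak{n}(Z)=\mathfrak{n}\Big(\sum_i\chi_i\,(Z-Z_i'-\psi_{Y_i})\Big)\leq C\epsilon .
\]
So $\mathfrak{n}(Z)=0$, and \eqref{est} is proved.

\emph{The kernel.} Let $f\in H^m$ be even and supported in $K$, with $\C_wf=0$. Let $f_t$ be the pullback of $f$ by the flow of $L_{ij}$ or of $x\cdot\nabla$. Rotations and dilations permute the cylinders, so $\C_{w_t}f_t=0$ for a transported weight with $w_t-w=O(t)$ in $C^\infty$. By \eqref{upper},
\[
\|\C_w(f_t-f)\|_{m+\frac12,\kappa}=\|\C_{w-w_t}f_t\|_{m+\frac12,\kappa}=O(t).
\]
Also $\|f_t-f\|_{m-1}=O(t)$. Applying \eqref{est} on a slightly larger compact set gives $\|f_t-f\|_m=O(t)$. So $L_{ij}f$ and $x\cdot\nabla f$ lie in $H^m$. These vector fields span the tangent space, so $f\in H^{m+1}$, and by induction $f$ is smooth. The other two assertions of (A) follow from \eqref{est} and the compactness of $H^{m,k}\subset H^{m-1,k}$ in the usual way.

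\emph{Proof of (B).} Let $\M_{\rho_0}\phi=0$, where $\phi\in C_0^\infty(\Omega)$ is even and nonzero. Take a nonzero $g\in C_0^\infty(\R)$ and put
\[
f_\lambda=u_\lambda(\rho)\phi(\omega),\qquad u_\lambda(\rho)=\lambda^{\delta/2}g\big(\lambda^\delta(\rho-\rho_0)\big)e^{i\lambda\rho}.
\]
For large $\lambda$ these are supported in a fixed compact subset $K$ of $X$. Since $\delta<1$, we have $\|u_\lambda\|_{H^m(\R)}\asymp\lambda^m$. Therefore $\|f_\lambda\|_{m,k}=\|u_\lambda\,\nu^k\phi\|_m\asymp\lambda^m$.

Let $w_0$ and $w'$ be the even and odd parts of $w$ in $\theta$, and put $w_j=\theta_jw'$ for $1\leq j\leq n$. Every $w_j$, $0\leq j\leq n$, is even in $\theta$, and
\[
V_w=V_{w_0}+\sum_{j=1}^n\frac{D_j}{|D|}V_{w_j}.
\]
The even and odd parts of $\M_{\rho_0}\phi$ both vanish. Hence $F_{w_j}f_\lambda=(\rho-\rho_0)u_\lambda h_j$, with $h_j(x)$ smooth and independent of $\lambda$. The function $\lambda^\delta(\rho-\rho_0)u_\lambda$ has the same form as $u_\lambda$, so $\|F_{w_j}f_\lambda\|_{m,k}=O(\lambda^{m-\delta})$. By Lemma \ref{low}, $\|(V_{w_j}-F_{w_j})f_\lambda\|_{m,k}=O(\lambda^{m-1})$. Now \eqref{upper} gives the bound on $\C_wf_\lambda$.
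\end{proof}

Taking $(m,k)=(-\frac12,-\kappa)$, we see that $\C_w^*\C_w$ is coercive on $H^{-1/2,-\kappa}$, modulo a compact form, exactly in case (A). For $n=3$ the theorem also decides the estimate in the usual Sobolev scale:
\begin{equation}
\|f\|_m\leq C\big(\|\C_wf\|_{m+1}+\|f\|_{m-1}\big)
\end{equation}
holds for smooth even $f$, on each compact $K\subset X$, if and only if we are in case (A). Necessity follows from (B) with $\sigma=1$. For sufficiency, apply \eqref{est} with indices $(m+\frac12,-\frac12)$, lower the remainder by interpolation, and use Lemma \ref{basic}(b).

We end this section with cases in which there is no remainder term.

\begin{corollary}\label{cor}
Assume \eqref{hyp} and one of the following:
\begin{enumerate}[(a)]
\item $\Omega=S$, and $w(Ox,O\theta)=w(x,\theta)$ for all rotations $O$;
\item $\Omega\subset\{\omega_n\neq0\}$, and $w$ is real analytic;
\item $w$ is the restriction of a weight which is smooth, even in $x$ and nowhere zero near $\overline{B_{\alpha_1,\alpha_2}}\times S$, and the measure of $\Omega$ is less than a positive constant depending on that weight.
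\end{enumerate}
Then for each compact $K\subset X$ and all $m,k\in\R$,
\begin{equation}\label{stable}
\|\C_wf\|_{m+\frac12,k+\kappa}\asymp\|f\|_{m,k}\qquad\text{for even $f$ supported in }K.
\end{equation}
If $\Omega\subset\{\omega_n\neq0\}$ and $K,m,k$ are fixed, then \eqref{stable} holds for a $C^\infty$ open and dense subset of the weights satisfying \eqref{hyp}.
\end{corollary}
\begin{proof}
In each case we check that (A) applies and that no nonzero smooth even $f$ lies in the kernel.

(a) Write $w=W(\rho,\omega\cdot\theta)$, where $W$ is even in its second argument. Then $\M_\rho=W(\rho,0)\M$ is injective on even functions. If $\C_wf=0$, then by the Funk--Hecke formula each harmonic coefficient $f_Y$ of even degree $l$ satisfies
\[
\int_s^\infty\frac{k_l(s,t)}{\sqrt{t-s}}f_Y(\sqrt t)\dd t=0,\qquad\alpha_1^2<s<\alpha_2^2 .
\]
Here $k_l$ is smooth and $k_l(t,t)=\mu_lW(\sqrt t,0)\neq0$. This Abel equation has only the zero solution, as in \cite{WL}.

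(b) We use the following result \cite[Theorem 1.3]{MST}, which extends \cite{BQ}. Let $R$ be an analytic double fibration transform with nonvanishing weight, and let $Rf=0$ with $f$ compactly supported. Suppose that $f$ vanishes, near $x_0$, on one side of a $C^2$ hypersurface with conormal $\xi_0$ at $x_0$. Suppose also that the Bolker condition holds at a point of the canonical relation over $(x_0,\xi_0)$, meaning that the left projection $\pi_L$ is an immersion there and takes its value there only once. Then $f=0$ near $x_0$.

By evenness we may restrict to $x_n>0$. There $\M_\rho$ satisfies the Bolker condition everywhere. Applying the result at a maximum of $\omega_1/\omega_n$ on $\operatorname{supp}\phi$ shows that $\M_\rho$ is injective.

For $\C_w$, with $s=p^2>0$, the left projection is
\[
\pi_L(x,\theta,\sigma)=\big(|x_\perp|^2,\theta;\ \sigma,\ 2\sigma(x\cdot\theta)x_\perp\big).
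\]
Where $x\cdot\theta\neq0$ it is a local diffeomorphism and determines $x$ up to sign, so the Bolker condition holds in the half space. The corresponding covectors are the nonzero multiples of $x_\perp$. As $\theta$ varies, they include every $\xi$ which is neither parallel nor orthogonal to $x$. The gradient of $\log|x|+x_1/x_n$ is always of this kind. Applying the result at a maximum of this function on $\operatorname{supp}f$ shows that $\C_w$ is injective.

(c) Apply Proposition \ref{high} on the closed hollow ball, with $m=k=0$. For $f$ supported in $X$, the Cauchy--Schwarz inequality gives $\|\Pi_Nf\|_0\leq C_N|\Omega|^{1/2}\|f\|_0$. For small $|\Omega|$ we obtain $\|f\|_0\leq C\|\C_wf\|_{\frac12,\kappa}$, which excludes both case (B) and a kernel.

For the last statement we follow \cite{FSU,HZ}. Openness follows from \eqref{upper}. For density, approximate $w$ by polynomials near $K\cap\{x_n>0\}$, patch with a cutoff, extend evenly, and apply (b) on a smaller set $X$.
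\end{proof}

\noindent Case (a) includes every smooth radially symmetric attenuation. Case (c) allows an arbitrary smooth attenuation, for objects which subtend a small solid angle.

\section{Removing the image artefact}\label{filter}
For $w=1$, the identity \eqref{inter} gives inversion formulae of both the types asked for in \cite{WH}. Let $\M^{-2}=\sum_{l\text{ even}}\mu_l^{-2}\pi_l$.

\begin{theorem}\label{fbp}
For $n\geq3$ and $f\in C_0^\infty(\R^n)$,
\begin{equation}
Ef=c_n^{-1}\,\C^*\,|D_y|\M^{-2}\,\C f=c_n^{-1}\,|D|\M^{-2}\,\C^*\C f .
\end{equation}
If $f$ is supported in $x_n>0$, then $f=2Ef$ in that half space.
\end{theorem}
\begin{proof}
Apply \eqref{inter} with $\Phi(\lambda,l)=\lambda\mu_l^{-2}$ for even $l$, and then with $\Phi=1$.
\end{proof}

For $n=3$ we have $c_3=4\pi^2$ and $\mu_l=P_l(0)$. The filter divides the degree $l$ part of the data by $P_l(0)^2$ and applies the two dimensional ramp filter in $y$. By \eqref{equiv}, this also inverts the spindle transform. The same reconstruction can be obtained from \cite{JT} by inverting a Funk and a Radon transform in turn.

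The growth of the angular filter matters. Consider the bounded filter $q(\ell)=-\Delta_{S^2}(I-\Delta_{S^2})^{-1}$ proposed in \cite{WH}. By \eqref{inter}, $\C^*q(\ell)\C=c_3|D|^{-1}q(\ell)\M^2$. The kernel of $q(\ell)\M^2$ on $S^2\times S^2$ is smooth for $\omega'\neq\pm\omega$. It cannot vanish identically there, since then $q(l)\mu_l^2$ would be a nonzero polynomial in even $l$ tending to zero. So this filter changes the amplitude of the artefact but leaves its order equal to $-2$. The order $-4$ stated in section 3 of the arXiv version of \cite{WH} rests on the ellipticity of an operator $\Psi_1$ whose principal symbol vanishes where the angular covector does.

\section{Examples of instability}\label{examples}
Boman \cite{boman} constructed a smooth positive weight for which the Radon transform in the plane annihilates a nonzero $C_0^\infty$ function; see \cite{GN} for related examples. By gnomonic projection, case (B) therefore occurs for $n=3$ and $\Omega=\{\omega_3\neq0\}$. We give two further examples with $\Omega=S$. In both we borrow Boman's device of choosing the function first and the weight afterwards.

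The first shows that the canonical relation and a positive amplitude, which are what is used in proving \eqref{WHthm}, imply no stability estimate in any Sobolev norms.

\begin{theorem}\label{infinite}
Let $n\geq3$ and $\epsilon>0$. There is a real $w\in C^\infty((\R^n\setminus0)\times S)$, even in $x$ and with $|w-1|<\epsilon$, such that $\C_w$ annihilates an infinite dimensional space of smooth even functions supported in a fixed compact subset of $B_{\alpha_1,\alpha_2}$.
\end{theorem}
\begin{proof}
It suffices to obtain $|w-1|<5\epsilon$ for small $\epsilon$. Write $\langle\cdot\rangle_{\tau,\theta}$ for the mean over $\{\omega\in S:\omega\cdot\theta=\tau\}$.

Let $q(\omega)=\sum_{j=1}^n\omega_j^{2j}$. On a great circle, $q$ is a trigonometric polynomial of exact degree $2j$, where $j$ is the largest index with $\omega_j\not\equiv0$. So $q$ is nonconstant on each $S\cap\theta^\perp$, and its critical set there has measure zero. Remove a small neighbourhood of that set and integrate by parts. This shows that $\langle e^{iNq}\rangle_{0,\theta}\to0$ as $N\to\infty$, locally uniformly and hence uniformly in $\theta$. We may therefore fix $\phi=e^{iNq}$ and a small $\tau_0>0$ such that
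\[
|\langle\phi\rangle_{\tau,\theta}|<\epsilon,\qquad|\langle\phi^2\rangle_{\tau,\theta}|<\epsilon\qquad\text{for }|\tau|\leq2\tau_0 .
\]
The equation $\beta+\bar\beta\langle\phi^2\rangle=2\langle\phi\rangle$ has a unique solution $\beta(\tau,\theta)$. It is smooth and even in $\tau$, and $|\beta|<3\epsilon$. Let $0\leq\chi\leq1$ be an even cutoff supported in $|\tau|<2\tau_0$ and equal to $1$ for $|\tau|\leq\tau_0$. Put
\[
w_0(x,\theta)=1-\chi(\omega\cdot\theta)\operatorname{Re}\big(\overline{\beta(\omega\cdot\theta,\theta)}\,\phi(\omega)\big).
\]
Then $\langle w_0\phi\rangle_{\tau,\theta}=0$ for $|\tau|\leq\tau_0$.

Choose disjoint intervals $(r_j,r_j')$, $j\geq1$, in a compact subset of $(\alpha_1,\alpha_2)$, with $(1-\tau_0^2)r_j'^2<r_j^2$. Take real nonzero $g_j\in C_0^\infty(r_j,r_j')$ and put $f_j=g_j(\rho)\operatorname{Re}\big(e^{i\lambda_j\rho^2}\phi(\omega)\big)$. With $\rho^2=|y|^2+z^2$,
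\[
e_j:=\C_{w_0}f_j=\operatorname{Re}\int_\R e^{i\lambda_j\rho^2}g_j(\rho)\langle w_0\phi\rangle_{z/\rho,\theta}\dd z .
\]
The integrand vanishes for $|z|\leq\tau_0\rho$. So $e_j$ is supported in $|y|<r_j$, and by nonstationary phase in $z$ it is $O(\lambda_j^{-\infty})$ with all derivatives.

On $|y|\leq r_j$ the support of $g_j$ stays away from $z=0$. The same argument then gives
\[
d_j:=\C(f_j^2)=\tfrac12\C(g_j^2)+O(\lambda_j^{-\infty})
\]
there, with all derivatives, and $\C(g_j^2)>0$ there. Thus, for large $\lambda_j$,
\[
v_j(x,\theta)=-f_j(x)\,\frac{e_j}{d_j}(|x_\perp|,\theta)
\]
is smooth, real and even in $x$, and $\|v_j\|_{C^j}<2^{-j}\epsilon$. Let $w=w_0+\sum_jv_j$. The $f_j$ have disjoint supports, so $\C_wf_j=e_j-(e_j/d_j)d_j=0$ for every $j$.
\end{proof}

The second example has a physical weight. For $n=3$ and an attenuation coefficient $a\geq0$, let
\begin{equation}\label{att}
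W(u,\theta)=\exp\Big(-\int_{[\theta,u]}a-\int_{[u,-\theta]}a\Big),
\end{equation}
where the integrals are along line segments. If $a$ is even and is smooth with compact support in the unit ball, then the weight $w$ of \eqref{equiv} satisfies \eqref{hyp}.

\begin{theorem}\label{physical}
Let $n=3$ and $\Omega=S^2$. For each $\rho_0\in(\alpha_1,\alpha_2)$ there is a smooth even $a\geq0$, compactly supported in the unit ball, for which the weight \eqref{att} makes $\M_{\rho_0}$ noninjective on even functions. So case (B) of Theorem \ref{main} holds.
\end{theorem}
\begin{proof}
\emph{Step 1: an axially symmetric weight with a kernel.} Put $\tau=\omega_3^2$ and $\sigma=1-\theta_3^2$. On $S^2\cap\theta^\perp$ we have $\tau=\sigma\sin^2t$ for a suitable arc length parameter $t$. The mean of $G(\tau,\sigma)(\omega_1^2-\omega_2^2)$ over this circle is $-\sigma^{-1}(\theta_1^2-\theta_2^2)I[G](\sigma)$, where
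\[
I[G](\sigma)=\frac1{2\pi}\int_0^{2\pi}G(\sigma\sin^2t,\sigma)\,(\cos2t+\sigma\sin^2t)\dd t .
\]
Let $g(\tau)=(\tau-\frac13)(\tau-\frac25)$. We construct a smooth $G>0$ on $0\leq\tau\leq\sigma\leq1$ with $I[Gg]=0$. By a partition of unity in $\sigma$, it is enough to do this locally in $\sigma$.

Both $I[g]$ and $I[\tau g]$ vanish at $\sigma=0$, and the second has derivative $-g(0)/4\neq0$ there. So $G=1-\tau I[g]/I[\tau g]$ works near $\sigma=0$.

For $\sigma>0$, the factor $\cos2t+\tau=1-(2-\sigma)\tau/\sigma$ vanishes only at $\tau=\sigma/(2-\sigma)$. This is a simple zero of $g(\tau)(\cos2t+\tau)$ in $(0,\sigma)$ unless $\sigma\in\{\frac12,\frac47,1\}$. In those three cases both zeros of $g$ lie in $(0,\sigma)$, and at least one is a simple zero of the product. So the product always changes sign. Near any $\sigma>0$ there are therefore smooth $G_\pm(\tau)>0$ with $\pm I[G_\pm g]>0$, and we take $G=I[G_+g]G_--I[G_-g]G_+$.

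\emph{Step 2: making the exponent a polynomial.} For real $h\in C^M([0,1]^2)$, with $M$ large, let $A_h$ be the Funk transform with weight $e^{h(\tau,\sigma)}$. Let $\mathcal{H}^k$ be the closure in $H^k(S^2)$ of the smooth real functions of the form $f(\omega_3^2)(\omega_1^2-\omega_2^2)$. Then $A_h:\mathcal{H}^0\to\mathcal{H}^{1/2}$ depends smoothly on $h$. Let $h_0$ be a smooth extension of $\log G$, and let $\phi_0=g(\omega_3^2)(\omega_1^2-\omega_2^2)$. By Step 1, $A_{h_0}\phi_0=0$.

On the projective plane, $A_{h_0}$ is an elliptic Fourier integral operator of order $-\frac12$ associated with a canonical diffeomorphism. It is therefore Fredholm, with smooth cokernel. It commutes with the symmetries which define $\mathcal{H}^k$, so the same is true of $A_{h_0}:\mathcal{H}^0\to\mathcal{H}^{1/2}$.

The derivative of $A_h\phi_0$ at $h_0$, in the direction of a polynomial $P(\tau,\sigma)$, is $-\sigma^{-1}(\theta_1^2-\theta_2^2)I[PGg]$. Suppose that a cokernel element $\psi_0(\sigma)(\theta_1^2-\theta_2^2)$ annihilates all these derivatives. By density of polynomials, $\psi_0Gg\,(\cos2t+\tau)=0$ almost everywhere, and so $\psi_0=0$.

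Hence there is a finite dimensional space $\mathcal{P}$ of polynomials such that the map $(P,\phi)\mapsto A_{h_0+P}\phi$, defined on $\mathcal{P}\times\mathcal{H}^0$, has surjective derivative at $(0,\phi_0)$. By the implicit function theorem, for each $h$ near $h_0$ there is a pair $(P,\phi)$ near $(0,\phi_0)$ with $A_{h+P}\phi=0$. Take $h$ to be a polynomial. Then $h_1=h+P$ is a polynomial in $\omega_3^2$ and $\theta_3^2$, and $A_{h_1}$ annihilates a nonzero even function. This function is smooth by ellipticity.

\emph{Step 3: the attenuation coefficient.} Define $u_0\in(0,1)$ by $\rho_0=2u_0/(1-u_0^2)$. For $\omega\perp\theta$, the two segments in \eqref{att} at $u=u_0\omega$ are $t\mapsto(1-t)u_0\omega\pm t\theta$. Their distance $R(t)$ from the origin does not depend on $\omega$ or $\theta$. The set $J=\{t\in(0,1):R(t)>u_0\}$ is an interval, which $R$ maps diffeomorphically onto $(u_0,1)$.

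For $\eta\in C_0^\infty(u_0,1)$, the integrals of $\eta(|u|)u_3^{2d}$ over the two segments add up to
\[
2\sqrt{1+u_0^2}\,\sum_{j=0}^d\binom{2d}{2j}u_0^{2j}\,\omega_3^{2j}\theta_3^{2d-2j}\int_J\eta(R(t))\,(1-t)^{2j}t^{2d-2j}\dd t .
\]
The functions $(1-t)^{2j}t^{2d-2j}$, $0\leq j\leq d$, are linearly independent on $J$. So these $d+1$ moments can be prescribed freely. Summing over finitely many $d$, we obtain a smooth even $a$ for which the exponent in \eqref{att} equals $h_1$ whenever $u=u_0\omega$ and $\omega\perp\theta$. Finally, add a large radial bump function to make $a\geq0$. This only multiplies $\M_{\rho_0}$ by a positive constant.
\end{proof}

\section{Conclusions and further work}
We have computed the normal operator of the spindle transform exactly, and have obtained sharp two sided Sobolev estimates and a filtered backprojection formula in all dimensions $n\geq3$. For a smooth nonvanishing weight, the same estimates hold up to a finite dimensional kernel precisely when the transforms $\M_\rho$ are injective. This condition holds for symmetric weights, for objects of small solid angle, and generically for objects in a half space. It can fail for an attenuation weight.

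Two questions remain open. Theorem \ref{physical} concerns even densities on the whole hollow ball, and we do not know whether an attenuation weight can give case (B) for densities in a half space. We have also not decided whether the finite dimensional kernel in case (A) can be nonzero.

\begin{thebibliography}{99}
\bibitem{boman} J. Boman, An example of non-uniqueness for a generalized Radon transform, \emph{J. Anal. Math.} 61 (1993), 395--401.
\bibitem{BQ} J. Boman and E. T. Quinto, Support theorems for real-analytic Radon transforms, \emph{Duke Math. J.} 55 (1987), 943--948.
\bibitem{felea} R. Felea, R. Gaburro and C. Nolan, Microlocal analysis of SAR imaging of a dynamic reflectivity function, \emph{SIAM J. Math. Anal.} 45 (2013), 2767--2789.
\bibitem{FSU} B. Frigyik, P. Stefanov and G. Uhlmann, The X-ray transform for a generic family of curves and weights, \emph{J. Geom. Anal.} 18 (2008), 89--108.
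\bibitem{GN} F. Goncharov and R. Novikov, A breakdown of injectivity for weighted ray transforms in multidimensions, arXiv:1711.06163.
\bibitem{GrU} A. Greenleaf and G. Uhlmann, Estimates for singular Radon transforms and pseudodifferential operators with singular symbols, \emph{J. Funct. Anal.} 89 (1990), 202--232.
\bibitem{GS} V. Guillemin and S. Sternberg, \emph{Geometric Asymptotics}, American Mathematical Society, 1977.
\bibitem{GuU} V. Guillemin and G. Uhlmann, Oscillatory integrals with singular symbols, \emph{Duke Math. J.} 48 (1981), 251--267.
\bibitem{HZ} A. Homan and H. Zhou, Injectivity and stability for a generic class of generalized Radon transforms, arXiv:1502.06510.
\bibitem{JT} J. Jones and F. Terzioglu, An analytic inversion formula for the $n$-dimensional cylindrical Radon transform, arXiv:2606.21673.
\bibitem{mar} F. Marhuenda, Microlocal analysis of some isospectral deformations, \emph{Trans. Amer. Math. Soc.} 343 (1994), 245--275.
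\bibitem{MST} M. Mazzucchelli, M. Salo and L. Tzou, A general support theorem for analytic double fibration transforms, arXiv:2306.05906.
\bibitem{nat} F. Natterer, \emph{The Mathematics of Computerized Tomography}, SIAM, 2001.
\bibitem{NT} M. K. Nguyen and T. T. Truong, Inversion of a new circular-arc Radon transform for Compton scattering tomography, \emph{Inverse Problems} 26 (2010), 065005.
\bibitem{norton} S. J. Norton, Compton scattering tomography, \emph{J. Appl. Phys.} 76 (1994), 2007--2015.
\bibitem{pal} V. P. Palamodov, An analytic reconstruction for the Compton scattering tomography in a plane, \emph{Inverse Problems} 27 (2011), 125004.
\bibitem{quinto} E. T. Quinto, The dependence of the generalized Radon transform on defining measures, \emph{Trans. Amer. Math. Soc.} 257 (1980), 331--346.
\bibitem{str} R. S. Strichartz, A functional calculus for elliptic pseudo-differential operators, \emph{Amer. J. Math.} 94 (1972), 711--722.
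\bibitem{WH} J. Webber and S. Holman, Microlocal analysis of a spindle transform, \emph{Inverse Probl. Imaging} 13 (2019), 231--261; arXiv:1706.03168.
\bibitem{WL} J. Webber and W. Lionheart, Three dimensional Compton scattering tomography, \emph{Inverse Problems} 34 (2018), 084001; arXiv:1704.03378.
\bibitem{WQ} J. W. Webber and E. T. Quinto, Spherical Radon transforms with smoothly varying radii, arXiv:2602.23512.
\end{thebibliography}

\end{document}
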